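# Exact Quantum-to-Classical Reduction with Nonnegative Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliminating the coherences from a quantum master equation usually gives a rate equation that is either approximate or contains negative rates. We show that both defects can be removed together. For an $N$-level system that is strongly dephased or weakly coupled to reservoirs, we construct a measurement close to the population measurement whose probabilities obey a classical master equation exactly. This holds for every initial state and at all times, with constant nonnegative rates. At most $N+r-1$ outcomes are needed, where $r$ is the radius of the graph of golden-rule transitions. Only $N$ are needed for generic couplings, and for all couplings on trees and other cop-win graphs. At dephasing rate $\Gamma$, the optimal readout error is of order $\Gamma^{-2}$ in these cases and of order $\Gamma^{-1}$ on a uniform ring. A six-level example requires seven outcomes. The classical chain reproduces steady-state currents and transport efficiencies without error.

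## 1. Introduction

A classical master equation describes an open system by probabilities and jump rates, so it is easier to simulate and interpret than a quantum one. There are two standard ways to obtain it: eliminating strongly damped coherences, and making the rotating wave approximation (RWA) [1]. Both give nonnegative rates, and both are accurate only to leading order. The RWA even loses the internal energy current altogether [2].

Kamiya [3] treated the two reductions as an approximate similarity transformation of the Liouvillian, and recovered the current to leading order by transforming the observables too. That paper also shows that certain time integrals, including the transport efficiency, are reproduced exactly by a population equation. The equation may have negative rates and is not exact at finite times. The paper ends by asking which transformations retain the Lindblad form.

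The conflict between accuracy and positivity recurs in other work. Slow and fast variables can be decoupled to all orders [4,5], but the resulting generator need not be of Lindblad form. For dephased Rydberg gases, positivity of the rates can fail at fourth order [6]. Azouit et al. [7] conjectured that a change of slow coordinates always restores the Lindblad form, and Tokieda et al. [8] disproved this for a slow qubit. The theory of classical metastability [9] provides a true stochastic generator, but as an approximation. The reduction of Grigoletto et al. [10] likewise keeps the Lindblad form at the price of an error.

| | Closed equation at all times | Nonnegative rates or Lindblad form |
|---|---|---|
| RWA, leading-order elimination [1] | approximate | yes |
| Kamiya [3] | approximate (exact time integrals) | not ensured |
| All-order decoupling [4,5] | exact | not ensured |
| Positive reductions [9,10] | approximate | yes |
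| This paper | exact | yes |

*Table 1. Comparison of reductions.*

In this paper we show that the conflict disappears when the slow variables are populations. We replace the population projectors by a nearby positive operator-valued measure (POVM), with a few extra outcomes if necessary. We also identify the obstruction to doing so at the smallest possible cost.

Several tools come from matrix theory. The exact decoupling in Lemma 1 is standard [4,5]. The rank-one shift in Theorem 1 is of Brauer's type [11], and adding states to obtain positivity is the basic idea of positive realization theory [12]. A commuting nonnegative matrix appears as an obstruction in Laffey's work on extreme nonnegative matrices [13], and its linear analogue is the strong spectral property [14]. The term "shy" and the link to pursuit games come from coupling theory [15,16]. Our contribution is the exact positive reduction itself, the bound on its size, and the criterion and sharp orders for its readout error.

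Section 2 gives the construction and the criterion. Section 3 proves optimality for dephasing. Sections 4 and 5 treat energy currents and transport efficiency, and Section 6 concludes. We use units with $\hbar=1$.

## 2. Reduction to a Classical Markov Chain

### 2.1 Setting and the slow generator

We work in the real vector space of Hermitian operators on $\mathbb C^N$, $N\ge2$, and write $n_j=|j\rangle\langle j|$. As in [3], the diagonal operators form P-space, which we identify with $\mathbb R^N$, and the off-diagonal operators form C-space. Consider

$$
\dot\rho=\mathcal L\rho,\qquad 
\mathcal L=\Gamma\mathcal L_0+\mathcal L_1=
\begin{pmatrix}\mathcal L_{\rm PP}&\mathcal L_{\rm PC}\\ \mathcal L_{\rm CP}&\mathcal L_{\rm CC}\end{pmatrix},
\tag{1}
$$

where the evolution preserves the trace. We assume that $\mathcal L_0$ annihilates P-space and maps C-space bijectively onto itself. Then $\mathcal L_{\rm CC}^{-1}=O(\Gamma^{-1})$, and the other blocks are bounded. All estimates refer to a fixed system as $\Gamma\to\infty$, and $c,C$ denote positive constants independent of $\Gamma$.

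A *rate matrix* has nonnegative off-diagonal entries and zero column sums. Its $(j,k)$ entry is the rate of the jump $k\to j$. We treat two cases, each with a golden-rule rate matrix $Q_0$, a rate scale $\nu$ and a small parameter $\epsilon$.

* **Case I.** The block $Q_0=\mathcal L_{\rm PP}$ is a rate matrix. We put $\nu=1$ and $\epsilon=\Gamma^{-1}$. This covers the RWA regime.
* **Case II (dephasing).** Here $\mathcal L_1=-i[H,\cdot\,]$, and $\mathcal L_0|j\rangle\langle k|=-\gamma_{jk}|j\rangle\langle k|$ with $\gamma_{jk}=\gamma_{kj}>0$ for $j\ne k$. The off-diagonal entries of $Q_0$ are $2|H_{jk}|^2/\gamma_{jk}$. We put $\nu=\Gamma^{-1}$ and $\epsilon=\Gamma^{-2}$.

In both cases $\Gamma^{-1}\le\sqrt\epsilon$. A pair $j\ne k$ is an *edge* $k\to j$ if $(Q_0)_{jk}>0$, and a *non-edge* otherwise. We assume that $Q_0$ is irreducible. In Case II this costs nothing, since the components of the hopping graph can be treated separately. The *radius* $r$ is the least integer for which some vertex $o$ can be reached from every vertex in at most $r$ steps.

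We write $\mathbf 1$ for the all-ones vector, $e_j$ for the unit vectors, and $D_f$ for the diagonal matrix with entries $f_a$. The adjoint is defined by $\mathrm{Tr}[A\mathcal L\rho]=\mathrm{Tr}[(\mathcal L^\dagger A)\rho]$.

**Lemma 1.** *For large $\Gamma$ there are a real matrix $Q$ and Hermitian operators $G_1,\dots,G_N$ such that*

$$
\mathcal L^\dagger G_j=\nu\sum_kQ_{jk}G_k,\qquad \sum_jG_j=I,\qquad \mathbf 1^TQ=0,
\tag{2}
$$

$$
Q=Q_0+O(\Gamma^{-1}),\qquad Q_{jk}=O(\epsilon)\ \text{ on non-edges},
\tag{3}
$$

$$
G_j=n_j+O(\Gamma^{-1}),\qquad \langle k|G_j|k\rangle=\delta_{jk}+O(\Gamma^{-2}),\qquad G_j\ge-C\epsilon I.
\tag{4}
$$

*Proof.* The equation

$$
U=\mathcal L_{\rm CC}^{-1}\left(U\mathcal L_{\rm PP}+U\mathcal L_{\rm PC}U-\mathcal L_{\rm CP}\right)
\tag{5}
$$

defines a contraction of the unit ball, with fixed point $U=O(\Gamma^{-1})$. Put

$$
\nu Q=\mathcal L_{\rm PP}+\mathcal L_{\rm PC}U,\qquad 
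\mathcal F=\mathcal L_{\rm CC}-U\mathcal L_{\rm PC},\qquad q=\rho_{\rm C}-U\rho_{\rm P}.
$$

Then $\dot\rho_{\rm P}=\nu Q\rho_{\rm P}+\mathcal L_{\rm PC}q$ and $\dot q=\mathcal Fq$. A second contraction solves $V=(\mathcal L_{\rm PC}+\nu QV)\mathcal F^{-1}$, with $V=O(\Gamma^{-1})$. The map

$$
T\rho=\rho_{\rm P}-Vq
$$

therefore satisfies $T\mathcal L=\nu QT$. Define $G_j$ by $(T\rho)_j=\mathrm{Tr}[G_j\rho]$.

Trace preservation gives $\mathbf 1^T\mathcal L_{\rm PP}=0$ and $\mathbf 1^T\mathcal L_{\rm PC}=0$. Hence $\mathbf 1^TQ=0$ and $\mathbf 1^TV=0$, which proves (2). The first two estimates in (4) follow from $U,V=O(\Gamma^{-1})$ and $\langle k|G_j|k\rangle=(I+VU)_{jk}$. In Case I the remaining claims are immediate.

In Case II, Eq. (5) gives $U=-\mathcal L_{\rm CC}^{-1}\mathcal L_{\rm CP}+O(\Gamma^{-3})$. The terms of orders $1$ and $\Gamma^{-1}$ in $Q$ thus contain two and three factors of $[H,\cdot\,]$, and the former equals $Q_0$. Each factor acts on either the ket or the bra. To turn $n_k$ into $n_j$ with at most three factors, one side must go from $k$ to $j$ in a single step. This is impossible on a non-edge, so (3) holds.

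Finally, the leading term of $(V\rho_{\rm C})_j$ involves only row and column $j$ of $\rho$. It follows that

$$
G_j=|g_j\rangle\langle g_j|+O(\Gamma^{-2}),\qquad 
\langle j|g_j\rangle=1,\qquad |\langle k|g_j\rangle|=\frac{|H_{jk}|}{\gamma_{jk}\Gamma}\quad(k\ne j),
\tag{6}
$$

which gives the last estimate in (4). ∎

By continuity, zero is a simple eigenvalue of $Q$. Its null vector $\pi$, normalized by $\mathbf 1^T\pi=1$, tends to the positive stationary vector of $Q_0$. Equation (2) is exact, but neither the $G_j$ nor the rates $Q_{jk}$ need be nonnegative.

### 2.2 Markov reductions and transformed observables

A *Markov reduction* with $m\ge N$ outcomes consists of operators $E_a\ge0$ with $\sum_{a=1}^mE_a=I$, and an $m\times m$ rate matrix $W$, such that

$$
\mathcal L^\dagger E_a=\nu\sum_bW_{ab}E_b .
\tag{7}
$$

Equivalently, the probabilities $p_a(t)=\mathrm{Tr}[E_a\rho(t)]$ satisfy

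$$
p(t)=e^{\nu Wt}p(0)\qquad\text{for every }\rho(0)\text{ and every }t\ge0 .
$$

We require $m$ to stay fixed and $W$ to stay bounded as $\Gamma\to\infty$, so that the chain contains no fast time scale. The *readout error*

$$
\Delta=\max_{a,j}\bigl|\langle j|E_a|j\rangle-\delta_{aj}\bigr|
$$

measures how often a basis state is misidentified.

Every Markov reduction has the form

$$
E_a=\sum_j\Psi_{aj}G_j,\qquad W\Psi=\Psi Q .
\tag{8}
$$

Indeed, in the coordinates $(T\rho,q)$ write $p=\Psi T\rho+Rq$. Equation (7) gives $W\Psi=\Psi Q$ and $R=\nu WR\mathcal F^{-1}$, and the latter forces $R=0$.

If $\Delta$ is small, the top $N\times N$ block $\Psi_{\rm v}$ of $\Psi$ is invertible. Let $\Phi x$ denote the operator with P-part $x$ and C-part $Ux$. For an observable $A$, define $\tilde A_j=\mathrm{Tr}[A\,\Phi\Psi_{\rm v}^{-1}e_j]$. Then

$$
\mathrm{Tr}[A\rho(t)]=\sum_{j\le N}\tilde A_j\,p_j(t)+\mathrm{Tr}[A\rho_{\rm f}(t)],
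\tag{9}
$$

where $\rho_{\rm f}=\rho-\Phi T\rho$ is a bounded linear function of $q(t)=e^{\mathcal Ft}q(0)$. The last term vanishes in the steady state, because $\mathcal F$ is invertible. In Case II it is $O(e^{-c\Gamma t})$.

When $m=N$, the map $\mathcal S\rho=(p,q)$ is an exact similarity transformation, with $\mathcal S\mathcal L\mathcal S^{-1}=\nu W\oplus\mathcal F$.

The next lemma allows us to postpone normalization and operator positivity. It uses the Perron–Frobenius theorem in the following form. If an irreducible matrix with nonnegative off-diagonal entries has a positive eigenvector, then the corresponding eigenvalue is simple, has the largest real part, and has a positive left eigenvector.

**Lemma 2.** *Let $\epsilon\le\eta\le\sqrt\epsilon$ and $\hat W\hat\Psi=\hat\Psi Q$. Suppose that $\hat W$ is irreducible, has nonnegative off-diagonal entries, and tends to a rate matrix with a simple zero eigenvalue. Suppose also that, entrywise,*

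$$
\hat\Psi=\begin{pmatrix}I\\0\end{pmatrix}+O(\eta),\qquad \hat\Psi\ge-C\epsilon,\qquad \hat\Psi\pi\ge c\,\epsilon/\eta .
\tag{10}
$$

*Then there is a Markov reduction with $\Delta=O(\eta)$ and $W=D_f\hat WD_f^{-1}$, where $f\to\mathbf 1$ and $f_j=1+O(\eta)$ for $j\le N$.*

*Proof.* The vector $\hat\Psi\pi$ is a positive null vector of $\hat W$. Hence there is $f>0$ with $f^T\hat W=0$ and $f^T\hat\Psi\pi=1$, and continuity gives $f\to\mathbf 1$. Since $f^T\hat\Psi Q=0$, we have $f^T\hat\Psi=\mathbf 1^T$. Thus $f_j=1+O(\eta)$ for $j\le N$, and $W=D_f\hat WD_f^{-1}$ is a rate matrix.

The matrix $\pi\mathbf 1^T$ commutes with $Q$. Therefore

$$
\Psi=D_f\hat\Psi\left[(1-\theta)I+\theta\pi\mathbf 1^T\right]
$$

satisfies $W\Psi=\Psi Q$ and $\mathbf 1^T\Psi=\mathbf 1^T$. The operators (8) then obey (7), sum to $I$, and equal

$$
E_a=f_a\Bigl[(1-\theta)\sum_j\hat\Psi_{aj}G_j+\theta(\hat\Psi\pi)_aI\Bigr].
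$$

By (4) and (10), the sum over $j$ is at least $-C\epsilon I$. Taking $\theta$ to be a large constant times $\eta$ makes every $E_a$ positive. The bound on $\Delta$ follows from (4). ∎

### 2.3 A Markov reduction always exists

**Theorem 1.** *For all sufficiently large $\Gamma$ there is a Markov reduction with $N+r-1$ outcomes and $\Delta=O(\sqrt\epsilon)$. For $j,k\le N$ it satisfies $E_j=n_j+O(\sqrt\epsilon)$ and $W_{jk}=(Q_0)_{jk}+O(\sqrt\epsilon)$.*

For example, $L$ dephased spins in a transverse field have $N=2^L$ and $r=L$, so $L-1$ extra outcomes suffice.

*Proof. Step 1: move all negative rates into one row.* Choose a constant $M$ with $|Q_{jk}|<M\epsilon$ on non-edges, and let $v=\mathbf 1-Ne_o$. On zero-sum vectors $Q$ has a bounded inverse. Hence there is $x=O(\epsilon)$ with $\mathbf 1^Tx=0$ and $Qx=-M\epsilon v$. The matrix $S=I+x\mathbf 1^T$ has inverse $I-x\mathbf 1^T$, and

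$$
Q'=SQS^{-1}=Q+M\epsilon\,v\mathbf 1^T .
$$

All off-diagonal entries of $Q'$ are positive, except possibly the non-edge entries in row $o$, which exceed $-NM\epsilon$. If $r=1$, row $o$ has no non-edges, and Lemma 2 applies to $\hat W=Q'$ and $\hat\Psi=S$ with $\eta=\epsilon$.

*Step 2: replace that row by a delay line.* Let $\ell=r-1\ge1$. Fix $\mu>\max_j|(Q_0)_{jj}|$, and put

$$
B=Q'+\mu I,\qquad B_0=Q_0+\mu I .
$$

The matrix $B_0$ is nonnegative and has a positive diagonal. Let $\chi$ be the indicator row vector of the set consisting of $o$ and the vertices with an edge to $o$. Every vertex reaches this set within $\ell$ steps, so $\chi B_0^\ell>0$ entrywise. Define the row vectors

$$
u=\sqrt\epsilon\,\chi-NM\epsilon\,\mathbf 1^T,\qquad 
\psi_k=\mu^{-k}uB^{k-1}\quad(1\le k\le\ell),\qquad 
w=\mu^{-\ell}uB^\ell .
$$

Since $B=B_0+O(\Gamma^{-1})$ and $\sqrt\epsilon/\Gamma\le\epsilon$,

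$$
\psi_k=\sqrt\epsilon\,\mu^{-k}\chi B_0^{k-1}+O(\epsilon),\qquad 
w=\sqrt\epsilon\,\mu^{-\ell}\chi B_0^\ell+O(\epsilon)>0 .
\tag{11}
$$

The definitions give the exact identities

$$
\begin{aligned}
Q'&=(Q'-e_ou)+\mu e_o\psi_1,\\
\psi_kQ'&=\mu\psi_{k+1}-\mu\psi_k\qquad(k<\ell),\\
\psi_\ell Q'&=w-\mu\psi_\ell .
\end{aligned}
\tag{12}
$$

Introduce extra states $1^*,\dots,\ell^*$, and define $\hat W$ as follows.

* Its block on the original states is $Q'-e_ou$.
* The jump $j\to\ell^*$ has rate $w_j$.
* Each jump in $\ell^*\to(\ell-1)^*\to\dots\to1^*\to o$ has rate $\mu$.
* Each extra state has diagonal entry $-\mu$, and all remaining entries vanish.

Let $\Psi'$ consist of the rows of $I$ followed by $\psi_1,\dots,\psi_\ell$. Then (12) says precisely that $\hat W\Psi'=\Psi'Q'$. Hence $\hat\Psi=\Psi'S$ satisfies $\hat W\hat\Psi=\hat\Psi Q$.

*Step 3: check positivity.* Subtracting $e_ou$ raises the non-edge entries of row $o$ by $NM\epsilon$, which makes them positive. It changes the edge entries by $O(\sqrt\epsilon)$, so they stay positive. Together with $w>0$, this shows that $\hat W$ is irreducible and has nonnegative off-diagonal entries.

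The limit of $\hat W$ is the chain $Q_0$ with transient extra states, so its zero eigenvalue is simple. Equation (11) gives (10) with $\eta=\sqrt\epsilon$, because $\chi B_0^{k-1}$ is nonnegative and nonzero. Lemma 2 completes the proof. ∎

### 2.4 When no extra outcome is needed

We call a real $N\times N$ matrix $Y$ *admissible* if

$$
YQ_0=Q_0Y,\qquad Y_{kj}=0\ \text{ whenever } j=k\text{ or }(Q_0)_{jk}>0 .
\tag{13}
$$

A nonzero admissible matrix with nonnegative entries is a *shy kernel*. Since $\mathbf 1^TY$ is a left null vector of $Q_0$, a shy kernel is a multiple of a stochastic matrix. On an undirected graph, it is a random move that commutes with the golden-rule dynamics and always travels a distance of at least two. Whether one exists is a linear feasibility problem involving only $Q_0$.

**Theorem 2.** *The following hold for large $\Gamma$.*

1. *If $Q_0$ has no shy kernel, there is a Markov reduction with $N$ outcomes and $\Delta=O(\epsilon)$.*
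2. *If $Q_0$ has no nonzero admissible matrix, this reduction can be chosen with exactly the same edges as $Q_0$.*
3. *If a shy kernel satisfies $\mathrm{tr}(YQ)\le-c\epsilon$, then every Markov reduction, with any fixed number of outcomes, has $\Delta\ge c'\sqrt\epsilon$ for some $c'>0$.*

*Proof.* Consider the linear map that sends $X$ to the non-edge entries of $[X,Q_0]$. Since $\mathrm{tr}(Y[X,Q_0])=\mathrm{tr}(X[Q_0,Y])$, the orthogonal complement of its range consists of the transposes of the admissible matrices.

(1) Gordan's theorem states that a subspace contains a strictly positive vector if and only if its orthogonal complement contains no nonzero nonnegative vector. Hence some $X$ has $[X,Q_0]_{jk}>0$ on every non-edge. Put $S=I+M\epsilon X$. Then

$$
SQS^{-1}=Q+M\epsilon[X,Q_0]+o(\epsilon).
$$

By (3), all off-diagonal entries are positive if the constant $M$ is large enough. Apply Lemma 2 with $\hat\Psi=S$ and $\eta=\epsilon$.

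(2) The linear map is now onto. Restrict $X$ to a subspace on which it is bijective. The implicit function theorem gives a smooth function $X(Q)$ near $Q_0$ such that $(I+X)Q(I+X)^{-1}$ vanishes on non-edges. By uniqueness, $X(Q)=0$ whenever $Q$ already vanishes there. Thus (3) gives $X(Q)=O(\epsilon)$. Apply Lemma 2, whose diagonal conjugation preserves the edges.

(3) We may assume that $\Delta$ is small. Let $\Theta_{aj}=\langle j|E_a|j\rangle\ge0$, so that $\Theta=\Psi(I+VU)$. Use the subscript ${\rm v}$ for the first $N$ outcomes and ${\rm h}$ for the others. The first $N$ rows of $W\Psi=\Psi Q$ give

$$
\Psi_{\rm v}Q\Psi_{\rm v}^{-1}=W_{\rm vv}+W_{\rm vh}\Theta_{\rm h}\Theta_{\rm v}^{-1}.
$$

Here $\Theta_{\rm h}\Theta_{\rm v}^{-1}=\Theta_{\rm h}+O(\Delta^2)$, so the off-diagonal entries on the right are at least $-C\Delta^2$.

Write $\Psi_{\rm v}=I+X$, where $X=O(\Delta')$ and $\Delta'=\Delta+\Gamma^{-2}$. Pair the identity with $Y$, and use $\mathrm{tr}(Y[X,Q_0])=0$. We obtain

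$$
-C\Delta^2\le\mathrm{tr}(YQ)+\mathrm{tr}(Y[X,Q-Q_0])+O(\Delta'^2)
\le-c\epsilon+C\left(\Delta'/\Gamma+\Delta'^2\right).
$$

Since $\Gamma^{-1}\le\sqrt\epsilon$ and $\Gamma^{-2}=o(\sqrt\epsilon)$, the claim follows. ∎

We next show that shy kernels are exceptional. Suppose that every edge occurs in both directions, although its two rates may differ. In the game of cop and robber [17], the cop chooses a vertex and then the robber does. They take turns moving along an edge or staying put. The graph is *cop-win* if the cop can force a capture. Trees and connected chordal graphs are examples.

**Proposition 1.**

1. *On a cop-win graph, no choice of positive rates has a shy kernel.*
2. *On any connected graph, fix numbers $g_{jk}>0$ on the edges and let $(Q_0)_{jk}=\xi_{jk}g_{jk}$, with $\xi_{jk}=\xi_{kj}>0$. Outside a proper algebraic set of couplings $\xi$, there is no nonzero admissible matrix.*

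*Proof.* (1) Let $Y$ be a shy kernel. If the cop starts at $j$, the robber chooses $k$ with $Y_{kj}>0$. This is possible because every column of $Y$ is nonzero. The two vertices are distinct and non-adjacent.

If the cop moves to $j'$, then $(B_0Y)_{kj'}=(YB_0)_{kj'}>0$. So some $k'$, equal or adjacent to $k$, has $Y_{k'j'}>0$. The robber moves there and, by repeating this, is never caught.

(2) The claim says that the linear system (13) has full column rank. Its minors are polynomials in $\xi$, so it suffices to find one example, with zero couplings allowed. We use a spanning tree and impose the zero conditions only on the diagonal and the tree edges. The tree is built one leaf at a time, starting from a single vertex.

Suppose that the claim holds for a subtree with irreducible rate matrix $Q_1$. Attach a leaf to its vertex $y$, at first with coupling zero. A solution of the system has the form

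$$
Y=\begin{pmatrix}Y_1&\alpha\\ \beta^T&0\end{pmatrix},\qquad 
[Y_1,Q_1]=0,\quad Q_1\alpha=0,\quad \beta^TQ_1=0,\quad \alpha_y=\beta_y=0 .
$$

The induction hypothesis gives $Y_1=0$. Nonzero null vectors of $Q_1$ have no zero entries, so $\alpha=\beta=0$. Full rank is an open condition, and therefore persists for a small positive coupling to the leaf. ∎

## 3. Example: Hopping under Dephasing

We now determine the optimal readout error in Case II. First, every Markov reduction satisfies

$$
\Delta\ge c\,\Gamma^{-2}.
\tag{14}
$$

To see this, take an edge $(j,k)$ and suppose that $\Delta$ is small. Equations (6) and (8) give $|\langle k|E_j|j\rangle|\ge c/\Gamma$. Positivity of $E_j$ gives $|\langle k|E_j|j\rangle|^2\le\langle k|E_j|k\rangle\le\Delta$. The same matrix element shows that the estimate $E_j=n_j+O(\Gamma^{-1})$ in Theorem 1 cannot be improved.

For the rest of this section, take $\gamma_{jk}=1$ as in [3]. Let $\mathcal P$ be the projection onto P-space and $\mathcal K=-i[H,\cdot\,]$. Denote the PC, CP and CC blocks of $\mathcal K$ by $\mathsf b,\mathsf c,\mathsf d$. Equation (5) becomes

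$$
\Gamma U=\mathsf c+\mathsf dU-U\mathsf bU,\qquad Q=\Gamma\mathsf bU .
\tag{15}
$$

We iterate, using $Q_0=\mathsf{bc}$ and $\mathcal P\mathcal K^4\mathcal P=Q_0^2+\mathsf{bd}^2\mathsf c$, and find

$$
Q=Q_0+\Gamma^{-1}\mathcal P\mathcal K^3\mathcal P
+\Gamma^{-2}\left(\mathcal P\mathcal K^4\mathcal P-2Q_0^2\right)+O(\Gamma^{-3}).
\tag{16}
$$

On a non-edge the cubic term vanishes, and only $6H^2\rho H^2$ contributes to $\mathcal K^4\rho$. Thus

$$
Q_{jk}=\Gamma^{-2}\Bigl(6\Bigl|\sum_lH_{jl}H_{lk}\Bigr|^2-8\sum_l|H_{jl}H_{lk}|^2\Bigr)+O(\Gamma^{-3}).
\tag{17}
$$

**Theorem 3.** *If $Q_0$ has no shy kernel, the optimal readout error is of order $\Gamma^{-2}$. If it has one, the signs of the hopping amplitudes can be changed, leaving $Q_0$ fixed, so that the optimal readout error is of order $\Gamma^{-1}$.*

*Proof.* The first statement follows from Theorem 2(1) and (14).

For the second, let $d\ge2$ be the smallest distance between $j$ and $k$ with $Y_{kj}>0$. Then $YB_0^{d-2}$ is a shy kernel with a positive entry at distance two. We may therefore assume that $\mathrm{tr}(YQ_0^2)>0$.

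Give each edge an independent random sign. By (17), the mean coefficient of $\Gamma^{-2}$ in $\mathrm{tr}(YQ)$ is $-\frac12\mathrm{tr}(YQ_0^2)<0$. Some choice of signs thus makes this coefficient negative. Theorem 2(3) gives the lower bound, and Theorem 1 attains it. ∎

The example of [3] is a ring with unit hopping. For $N\ge5$, the shift by two sites is a shy kernel, and (17) gives $\mathrm{tr}(YQ)=-2N\Gamma^{-2}+O(\Gamma^{-3})$. The optimal error is therefore of order $\Gamma^{-1}$. Cutting one bond produces a tree and lowers it to order $\Gamma^{-2}$.

Extra outcomes cannot be avoided in general, however slowly we allow $\Delta$ to vanish.

**Proposition 2.** *Let $\Omega$ be the unitary $3\times3$ Fourier matrix, and let*

$$
H=\begin{pmatrix}0&\Omega\\ \Omega^\dagger&0\end{pmatrix}.
$$

*A Markov reduction with $\Delta\to0$ exists with seven outcomes, but not with six.*

*Proof.* The graph is $K_{3,3}$, so $r=2$ and Theorem 1 gives seven outcomes.

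Since $H^2=I$, we have $\mathcal K^3=-4\mathcal K$. Hence $\mathsf{bdc}=0$ and $\mathsf d^2\mathsf c=-\mathsf c(4I+Q_0)$. The iteration of (15) therefore preserves the form $U=\mathsf c\,\alpha(Q_0)+\mathsf{dc}\,\beta(Q_0)$, with polynomials $\alpha,\beta$. It follows that $Q$ is a function of $Q_0$. By (16),

$$
Q=Q_0-\Gamma^{-2}(4Q_0+2Q_0^2)+O(\Gamma^{-3}).
$$

The eigenvalues of $Q_0$ are $0$, $-2$ (fourfold) and $-4$. Those of $Q$ are $0$, $-q_1$ (fourfold) and $-q_2$, where

$$
q_1=2+O(\Gamma^{-3}),\qquad q_2=4+16\Gamma^{-2}+O(\Gamma^{-3}).
$$

In particular, $\vartheta=(q_2-q_1)/q_1>1$.

Suppose that six outcomes suffice. Then $W=\Psi Q\Psi^{-1}$ with $\Psi\to I$, and

$$
W+q_1I=q_1(\Pi^+-\vartheta\,\Pi^-).
$$

Here $\Pi^\pm$ are rank-one projections whose entries tend to $1/6$ and $\sigma_j\sigma_k/6$, respectively, where $\sigma_j=\pm1$ labels the two halves of the graph.

Put $t_{jk}=\vartheta\,\Pi^-_{jk}/\Pi^+_{jk}$ and $\tau_j=t_{jj}\to1$. For distinct $j,k$ in the same half, $W_{jk}\ge0$ gives $0<t_{jk}\le1$. Since both projections have rank one, $\tau_j\tau_k=t_{jk}t_{kj}\le1$.

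Now consider the sum of $\Pi^+_{jj}(\tau_j-1)$ over one half. It is nonpositive if all $\tau_j\le1$. Otherwise, say $\tau_1>1$, so that $\tau_2,\tau_3\le1/\tau_1$. The sum is then at most

$$
(\tau_1-1)\left(\Pi^+_{11}-\frac{\Pi^+_{22}+\Pi^+_{33}}{\tau_1}\right)<0 .
$$

But the sum over both halves equals $\vartheta\,\mathrm{tr}\,\Pi^--\mathrm{tr}\,\Pi^+=\vartheta-1>0$, a contradiction. ∎

## 4. Energy Currents beyond the RWA

Consider a Redfield equation

$$
\dot\rho=-i[H_{\rm S},\rho]+\lambda^2\mathcal R\rho ,
$$

where $H_{\rm S}$ has nondegenerate eigenvalues. In the energy basis, with time in units of $\lambda^{-2}$, this is Case I with $\Gamma=\lambda^{-2}$. The matrix $Q_0=\mathcal R_{\rm PP}$ is the Pauli generator of the RWA, which we assume to be irreducible.

For small fixed $\lambda$, Theorem 1 gives a POVM with readout error $O(\lambda)$ whose probabilities obey a Pauli equation exactly. They remain nonnegative even if the Redfield evolution itself violates positivity.

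Suppose also that all transitions occur in both directions. Theorem 2 and Proposition 1 then give $N$ outcomes, readout error $O(\lambda^2)$ and the original transition graph, for almost all transition strengths.

For any current operator $J$, Eq. (9) gives the exact steady-state value

$$
\mathrm{Tr}[J\rho^{\rm ss}]=\sum_{j\le N}\tilde J_j\,p_j^{\rm ss},\qquad Wp^{\rm ss}=0 .
\tag{18}
$$

If $J$ is off-diagonal, then

$$
\tilde J_j=-\mathrm{Tr}\bigl[J\mathcal L_{\rm CC}^{-1}\mathcal L_{\rm CP}n_j\bigr]+O(\Gamma^{-2}+\Delta/\Gamma).
$$

The leading term is Kamiya's transformed current. Equation (18) extends it to all orders while keeping positive rates. Exactness here refers to the given master equation, and says nothing about the error made in deriving that equation from a reservoir model.

In the three-level model of Section 4 of [3], the vacuum is adjacent to both excited levels. Thus $r=1$, and three outcomes suffice. With bath rate $\gamma$ and site energy $h$, the stationarity conditions given there imply

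$$
\langle n_0\rangle=\langle n_1\rangle=\frac{\langle J\rangle}{\gamma h},\qquad 
\langle n_2\rangle=\Bigl(1+\frac{\gamma^2}{4}\Bigr)\langle n_1\rangle .
$$

The classical average (18) therefore equals $\gamma h/(3+\gamma^2/4)$, of which $\gamma h/3$ is the leading term.

## 5. Exact Classical Replacement for the Transport Efficiency

We finally add a trap and a loss channel to Case II, with rates on the same scale as the incoherent hopping:

$$
\dot\rho=\mathcal L_{\rm T}\rho=\mathcal L\rho-\frac1{2\Gamma}\{K_1+K_2,\rho\},\qquad 
\dot y_s=\frac1\Gamma\mathrm{Tr}[K_s\rho]\quad(s=1,2).
$$

Here $K_s=D_{k_s}$ with $k_s\ge0$ nonzero, and $y_s$ is the population of a sink level. The sinks are initially empty, and the efficiency is $\zeta=y_1(\infty)$.

**Theorem 4.** *For large $\Gamma$, there is a POVM on the sites and sinks with $N+r-1$ transient outcomes and two absorbing outcomes, whose probabilities obey a classical master equation exactly. It lies within $O(\Gamma^{-1})$ of the population measurement. For every initial state, $\zeta$ equals the classical probability of absorption in the first absorbing outcome.*

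*Proof.* Let $k=k_1+k_2$. The proof of Lemma 1 applies to $\mathcal L_{\rm T}$, except for the trace identities, and now $Q=Q_0-D_k+O(\Gamma^{-1})$. The leading eigenvalue $-\omega<0$ of $Q$ is simple. It has positive left and right eigenvectors $l$ and $\pi$, normalized to have positive limits.

The matrix $\bar Q=D_l(Q+\omega I)D_l^{-1}$ has zero column sums. It satisfies (3) for an irreducible rate matrix with the same graph as $Q_0$. The construction in Theorem 1 uses only these facts, and gives $\bar W\bar\Psi=\bar\Psi\bar Q$. With $D=D_l\oplus I$, put

$$
\hat W=D^{-1}\bar WD-\omega I,\qquad \hat\Psi=D^{-1}\bar\Psi D_l .
$$

Then $\hat W\hat\Psi=\hat\Psi Q$, and (10) holds with $\eta=\Gamma^{-1}$. By Perron–Frobenius, $-\omega$ is the leading eigenvalue of $\hat W$, so $(-\hat W)^{-1}>0$.

Multiply $\hat\Psi$ on the right by $I+C\Gamma^{-1}\pi l^T$, which commutes with $Q$. Since $\sum_jl_jG_j\ge cI$, the argument of Lemma 2 makes all the operators $\hat E_a=\sum_j\hat\Psi_{aj}G_j$ positive.

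Next extend $k$ and $k_s$ by zero to the extra states, and define

$$
f^T=k^T(-\hat W)^{-1}>0,\qquad W=D_f\hat WD_f^{-1},\qquad \kappa_{s,a}=k_{s,a}/f_a .
$$

Up to $O(\Gamma^{-1})$, the matrix $\hat W$ is invertible and block triangular, with site block $Q_0-D_k$. Hence $f_j=1+O(\Gamma^{-1})$ on the sites, and $f$ has a positive limit along the delay line.

The column sums of $W$ are $-\kappa_1-\kappa_2$. Adding two absorbing states with entry rates $\kappa_s$ therefore gives a rate matrix. Its absorption probabilities are $\alpha_s^T=\kappa_s^T(-W)^{-1}$, and $\alpha_1+\alpha_2=\mathbf 1$.

Define $Z_s$ by

$$
\mathrm{Tr}[Z_s\rho]=\Gamma^{-1}\mathrm{Tr}[K_s(-\mathcal L_{\rm T})^{-1}\rho].
$$

Then $Z_1+Z_2=I$, and $y_s+\mathrm{Tr}[Z_s\rho]$ is conserved. Moreover, $\mathcal L_{\rm T}^{-1}=\Gamma\Phi Q^{-1}T+O(\Gamma^{-1})$. Consequently, both $Z_s$ and $\sum_a\alpha_{s,a}f_a\hat E_a$ equal, up to $O(\Gamma^{-1})$, the diagonal matrix with the strictly positive entries $k_s^T(D_k-Q_0)^{-1}$.

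For a sufficiently large constant $C'$, the operators

$$
E_a=\Bigl(1-\frac{C'}{\Gamma}\Bigr)f_a\hat E_a,\qquad 
E_s^{\rm abs}=|\mathrm{sink}_s\rangle\langle\mathrm{sink}_s|+Z_s-\sum_a\alpha_{s,a}E_a
$$

are therefore positive, and they sum to the identity. The transient probabilities obey $\dot p=\Gamma^{-1}Wp$. The conservation law gives

$$
\frac{d}{dt}\langle E_s^{\rm abs}\rangle=-\Gamma^{-1}\alpha_s^TWp=\Gamma^{-1}\kappa_s^Tp .
$$

These are the master equations of the absorbing chain. Since $\rho(t)\to0$, we have $\langle E_1^{\rm abs}\rangle\to\zeta$. ∎

## 6. Conclusions

When coherences are fast, populations can be replaced by a nearby POVM whose probabilities follow a classical Markov chain exactly. At most $r-1$ extra outcomes are needed, and generically none. For classical slow variables, this answers the question of [3] by constructing transformations that retain positivity. Shy kernels are the only obstruction to a reduction with readout error $O(\epsilon)$, and for uniform dephasing that obstruction is attained.

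The results have three limitations. First, the threshold for $\Gamma$ depends on the system, so we make no claim about the thermodynamic limit. In particular, Theorem 4 needs strong dephasing, whereas the time-integrated identity of [3], with signed rates, does not. Second, the chain describes one-time probabilities of the undisturbed evolution, not a sequence of measurements. Third, we have shown that the bound $N+r-1$ is attained for $r=2$, but its optimality for larger radii remains open.
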